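# Binary self-similar one-dimensional tilings: Complete mutual local-derivability classification by cycles of substitution rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** All aperiodic tilings of the line generated by primitive two-letter substitutions are classified into mutual local-derivability (MLD) classes. The substitution need not be invertible, unimodular or Pisot. Each class has a canonical cycle of two-letter substitution rules, which is a complete invariant of the class and of the oriented tiling space. The cycles are of three kinds. The Sturmian cycles are those of Torikai, Niizeki and Odagaki. The pure cycles are the cyclic words in the generators of a free monoid, subject to two explicit conditions. For the radical cycles factorization need not be unique, and a normal form is constructed. There are $R^{(1+o(1))R}$ classes with inflation factor at most $R$, of which only polynomially many are Sturmian.

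## I. Introduction

Two tilings are mutually locally derivable when each can be rebuilt from the other by a rule of finite range. A list of the MLD classes is therefore a list of the structures that differ by more than a local redecoration.

Torikai, Niizeki and Odagaki [1] gave such a list for the self-similar binary quasilattices of the projection method. Each class is a cycle whose neighbouring members are related by one of two elementary substitution rules. The corresponding classification of tiling spaces is due to Fokkink and to Barge and Williams [2]. However, these works cover only the Sturmian tilings, whose inflation rules are invertible over the free group. The Thue–Morse and period-doubling tilings are excluded, as are binary tilings with fractal windows or non-Pisot inflation factors.

Several general results are known. Barge and Diamond [3] found a complete invariant of substitution tiling spaces, and Barge and Swanson [4] proved that homeomorphic spaces have conjugate powers of their inflations. Clark and Hunton [5] gave a complete invariant of all minimal one-dimensional flow spaces. These criteria ask for the existence of a commuting diagram, and they provide neither a normal form nor a list of classes. Durand and Leroy [6] decided conjugacy of minimal substitution subshifts, which is a finer relation than homeomorphism of tiling spaces. Gähler [7] separated the MLD classes for several small inflation factors by computing invariants case by case.

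The obstacle to extending Ref. [1] is that general substitutions do not factorize uniquely. Thom [8] showed that the factorizations of an injective endomorphism of the free group of rank two form a finite lattice which need not be modular, and that their lengths can differ. See Ref. [9] for free semigroups.

The purpose of the present paper is to classify all binary self-similar tilings. The main new point is that uniqueness of factorization can fail only through proper powers, and that this failure can be controlled.

Section II describes the ways in which a tiling can be grouped into two kinds of larger tiles. Section III states the classification and shows that every MLD relation comes from such groupings. Section IV constructs the canonical cycles. Examples are given in Sec. V, the classes are counted in Sec. VI, and Sec. VII is a summary. The group theory is collected in the Appendix, which may be read first. We abbreviate *inflation rule* to IR.

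## II. Self-Similarity of Binary 1D Tilings

### A. Hulls and substitution rules

A *hull* is a minimal aperiodic subshift on the letters $a,b$. It cannot contain arbitrarily long pieces of a fixed periodic sequence. A word $w$ is *right special* if both $wa$ and $wb$ occur.

A *binary self-similar tiling* is given by a primitive substitution $\sigma$ that generates a hull $X$, together with tile lengths $\ell$ satisfying $\ell\circ\sigma=\lambda\ell$. Tiles carry labels, but the names of the two labels are immaterial. As in Ref. [1], we allow a positive change of scale in an MLD relation.

We write $(u,v)$ for the substitution $a\mapsto u$, $b\mapsto v$. In a product $\varphi\psi$, the factor $\psi$ acts first. We put $E=(b,a)$ and $\bar\varphi=E\varphi E$.

A *rule* is a substitution $(u,v)$ in which $u$ begins with $a$ and $v$ with $b$. These are, up to $E$, the marked morphisms of Ref. [10]. We write $\varphi\mid\chi$ if $\chi=\varphi\psi$ for a rule $\psi$, which is then unique.

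If $\sigma(a)$ and $\sigma(b)$ begin with the same letter, moving it to their right ends changes neither $X$ nor $\ell$. This process stops, because the two words do not commute. Then $\sigma$ or $\sigma E$ is a rule, and $\sigma^2$ is a rule in either case. We therefore take all IRs to be rules.

A rule $\varphi=(u,v)$ *divides* $X$ if every sequence in $X$ can be cut into copies of $u$ and $v$. The next lemma is a known recognizability property [11].

**Lemma 1.** *If $\varphi$ divides $X$, there is a $C$ such that the $C$ letters before any position determine whether it is a cut and, if not, its place in $u$ or $v$. Every right special word of length at least $C$ ends at a cut.*

*Proof.* Let $\Gamma$ consist of two loops labelled $u,v$ at a vertex $o$. Consider two paths in $\Gamma$ labelled by the same word $w$ of $X$. Once they meet, they stay together. Until then they move in $\Gamma\times\Gamma$ through vertices with at most one outgoing edge. If they never meet, $w$ is thus periodic with bounded period after a bounded prefix, which bounds its length. So a long word determines the final vertex. If the word is right special, that vertex has two outgoing edges and is $o$. ∎

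The decoded sequences form a hull $X_\varphi$, the *quotient*, and we write $X=\varphi(X_\varphi)$. With the lengths $\ell\circ\varphi$, the quotient is MLD to $X$. Conversely, a rule maps every hull to a hull, since it preserves right special words.

### B. Full tilings and their ancestors

Up to $E$, the two elementary rules of Ref. [1] are
$$N_a=(a,ba),\qquad N_b=(ab,b).$$
The first divides $X$ exactly when $bb$ does not occur, and the second exactly when $aa$ does not occur. They cannot both divide $X$.

We call a hull *full* if it contains both $aa$ and $bb$. We call a rule *full* if neither $N_a$ nor $N_b$ divides it. Rules are injective endomorphisms of the free group $F$ on $a,b$.

**Lemma 2.**

*(i) If $Y$ is full and a product $s$ of $N_a$ and $N_b$ divides $\psi(Y)$, then $s\mid\psi$. In particular, $\psi(Y)$ is full exactly when $\psi$ is full.*

*(ii) If $\varphi,\psi$ divide $X$, the quotient $X_\psi$ is full, and $\psi(F)\le\varphi(F)$, then $\varphi\mid\psi$.*

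*Proof.* (i) Suppose $\psi(Y)$ avoids $bb$. Since $\psi(ab)$ and $\psi(bb)$ occur, neither $\psi(a)$ nor $\psi(b)$ ends in $b$ or contains $bb$. Hence $N_a\mid\psi$. The case of $N_b$ is symmetric, and the rest is induction.

(ii) By Appendix 1, $\varphi=\varphi_0s$ with $s$ as in (i) and $\varphi_0\mid\psi$. Cancel $\varphi_0$ and apply (i). ∎

The hulls for which division by $N_a$ or $N_b$ never stops are the Sturmian hulls. A rule that maps a Sturmian hull to a Sturmian hull is invertible [12], hence a product of $N_a$ and $N_b$ by Appendix 1.

Any other self-similar hull is $s(X')$ with $X'$ full. Lemma 2 gives $\sigma s=s\sigma'$, and $\sigma'$ is an IR of $X'$ with lengths $\ell\circ s$. It is primitive because its iterated images are long words of $X'$. We may thus replace a non-Sturmian tiling by a full one.

For the rest of this section $X$ is full with IR $\sigma$. An *ancestor* of $X$ is a subgroup of $F$ of rank two that contains $\sigma^n(F)$ for some $n$. By Appendix 1, the intersection of two ancestors is an ancestor, and each ancestor lies in only finitely many others.

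**Lemma 3.**

*(i) The map $\varphi\mapsto\varphi(F)$ is a bijection from the divisors of $X$ with full quotient to the ancestors. All these quotients are self-similar.*

*(ii) There is a finite set $\mathcal G$ such that every such divisor is $\sigma^n\chi$ with $\chi\in\mathcal G$. Hence any given ancestor contains all but finitely many ancestors.*

Part (ii) resembles Durand's finiteness theorem for derived sequences [13].

*Proof.* (i) The words $\sigma^n(a)$ and $\sigma^n(b)$ are right special. By Lemma 1, any divisor $\varphi$ therefore satisfies $\sigma^n=\varphi\psi$ for large $n$. So $\varphi(F)$ is an ancestor, and $X_\varphi$ has the IR $\psi\varphi$.

Conversely, an ancestor is $\varphi_0(F)$ with $\sigma^n=\varphi_0\psi$, by Appendix 1. Division of $\psi(X)$ by $N_a,N_b$ stops, by Lemma 2(i). This gives a divisor with the same group and full quotient, which is unique by Lemma 2(ii).

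(ii) By Lemma 1 there is a $C_1$ with the following property. A right special word $w$ with $\ell(w)\ge C_1$ ends in a word $\sigma(w')$ that is cut in the same way at every occurrence, where $w'$ is right special and $\lambda\ell(w')\ge\ell(w)-C_1$. Put $C_0=C_1/(\lambda-1)$. By induction, a right special word with $\ell(w)\ge C_0(\lambda^m-1)$ always ends at a cut of $\sigma^m$.

Let $\varphi=(u,v)$ have full quotient and not be divisible by $\sigma$. We must bound its length. Assume by symmetry that $\ell(u)\le\ell(v)$. Both words are right special, so $\ell(u)<C_0\lambda$.

We may suppose that $C_0\lambda^m\le\ell(v)<C_0\lambda^{m+1}$ with $m\ge0$. The quotient contains $bb$ and some $ba^kb$ with $k\ge1$. Here $k$ is bounded, because $u^k$ occurs in $X$ and $u$ lies in a finite set. Since $v$ always ends at a cut of $\sigma^m$, we have $v=\sigma^m(w)$ and $u^kv=\sigma^m(w')$, where
$$\ell(w)<C_0\lambda,\qquad \ell(w')-\ell(w)=k\,\ell(u)\lambda^{-m}.$$
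Thus $w,w'$ range over a finite set, and the positive difference of their lengths is bounded below. This bounds $m$. ∎

We write $X_K$ for the full quotient belonging to the ancestor $K$. Its ancestors correspond to those of $X$ that lie in $K$. By (i), the set of ancestors depends only on $X$.

One hull can have several IRs, so we also need to compare tile lengths.

**Lemma 4.** *Let $\tau$ be any IR of a full quotient $X_\varphi$. Up to scale, the tiling defined by $\tau$ is $X_\chi$ with lengths $\ell\circ\chi$ for some $\chi\in\mathcal G$. In particular it is MLD to $X$.*

*Proof.* By Lemma 3 there are $k<k'$ with $\varphi\tau^k=\sigma^n\chi$ and $\varphi\tau^{k'}=\sigma^{n'}\chi$, and then $n<n'$. Thus $X_\varphi=X_\chi$ and $\sigma^n\chi\tau^{k'-k}=\sigma^{n'}\chi$. So $\ell\circ\chi$ is a positive eigenvector for $\tau^{k'-k}$, and is proportional to the lengths of $\tau$. ∎

## III. Classification of Binary Self-Similar Tilings into MLD Classes

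A subgroup $H\le K$ is *pure in $K$* if every element of $K$ with a nonzero power in $H$ lies in $H$. A rule $\varphi$ is *pure* if $\varphi(F)$ is pure in $F$. Lemma A1 gives an explicit test for this, and shows that rules with unimodular matrices are pure.

The full pure rules form a monoid $\mathcal P$. An *atom* is a nonidentity element of $\mathcal P$ that is not a product of two such elements. A *root rule* is a full rule whose group is $\langle c^p,t\rangle$ or $\langle c^p,t^q\rangle$ for some basis $c,t$ of $F$ and $p,q\ge2$.

To each self-similar hull we attach a divisor, its *leading rule*. If the hull is not full, this is $N_a$ or $N_b$. For full hulls it is defined in Sec. IV. Repeated division by the leading rule gives the *expansion* $\varphi_1,\varphi_2,\dots$, which will be eventually periodic. Its periodic part, up to shift and up to replacing every $\varphi_i$ by $\bar\varphi_i$, is the *code*.

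**Theorem.**

1. *For two binary self-similar tilings the following are equivalent: they are MLD up to scale; their tiling spaces are homeomorphic by an orientation-preserving map; they have the same code.*

2. *Every code is of exactly one of three kinds.*
   - *The **Sturmian** codes are the periodic sequences of $N_a$ and $N_b$ in which both occur.*
   - *The **pure** codes are the periodic sequences of atoms whose product over a period is primitive and generates both $aa$ and $bb$. The atoms generate $\mathcal P$ freely.*
   - *The **radical** codes consist of root rules, ordered as in Sec. IV B. A full tiling is radical exactly when its IR is a product of root rules.*

3. *A non-Sturmian class contains only finitely many full tilings, up to scale. The hull of each is, up to $E$, a quotient of the hull of every member of the class. Every other member is the image of a full one under a product of $N_a$ and $N_b$.*

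We first show that an arbitrary equivalence can be replaced by a two-letter rule. The idea of anchoring it at asymptotic sequences comes from Ref. [3].

**Proposition 5.** *Let $X,Y$ be binary self-similar hulls, with $Y$ full or Sturmian. If their tiling spaces are homeomorphic with orientation preserved, then $Y$ or $E(Y)$ is a quotient of $X$.*

*Proof.* Let $\sigma,\tau$ be IRs of $X,Y$. Call an IR *two-sided* if its two words end in different letters. After squaring, a two-sided IR preserves last letters.

The fixed sequences of $\sigma$ are the limits of $\sigma^n(\alpha).\sigma^n(\beta)$, where $\alpha\beta$ occurs in $X$. If $\sigma$ is not two-sided they do not depend on $\alpha$, so there are only two. A *centre* of a sequence is a position which, taken as origin, makes it fixed. We need two facts.

(a) *If two sequences of $X$ agree to the left of a position and differ immediately after it, this position is a centre of both.* By Lemma 1 it is a cut of every $\sigma^n$, so each sequence is a limit of the stated form. If $\sigma$ is two-sided, the mirror statement also holds.

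(b) *A sequence has at most one centre.* Otherwise aperiodicity would force the word between two centres to be fixed by $\sigma$.

By the Parry–Sullivan theorem [14] and minimality, the first-return maps to some nonempty clopen subsets of $X$ and $Y$ are conjugate. Thus each $y\in Y$ has locally determined marks with bounded gaps. They correspond in order to marks of a sequence $x\in X$, and the word of $x$ between consecutive marks depends only on a bounded piece of $y$. The same holds in the opposite direction.

Let $z_{\alpha\beta}$ be the fixed sequences of $\tau$, and $x_{\alpha\beta}$ their images. Align $x_{\alpha a}$ and $x_{\alpha b}$ by marks far to the left. They agree on a left half-line but are not identical. By (a), they part at a centre. So the part of $x_{\alpha\beta}$ to the left of its centre depends only on $\alpha$, and the next letter distinguishes $\beta$.

We claim that the part to the right of the centre, aligned by marks far to the right, depends only on $\beta$. If $\tau$ is not two-sided, which includes the Sturmian case, then $z_{\alpha\beta}$ does not depend on $\alpha$ and the claim is clear.

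If $\tau$ is two-sided, $Y$ is full and the four $z_{\alpha\beta}$ lie in different orbits, by (b). The same is then true of the four $x_{\alpha\beta}$, so $\sigma$ is two-sided. By the mirror form of (a), $x_{a\beta}$ and $x_{b\beta}$ part at a centre. By (b) it is the centre already found, which proves the claim.

Now cut $y$ into the words $\tau^n(a),\tau^n(b)$, with $n$ large. Near a cut between types $\alpha$ and $\beta$, the sequence $y$ agrees with $z_{\alpha\beta}$ over a long stretch. Hence $x$ agrees with $x_{\alpha\beta}$ over a long stretch around its centre, and we cut $x$ there.

Consider the word of $x$ between two consecutive cuts, belonging to a block of type $\beta$. Its beginning does not depend on the preceding type, by the claim. Its end does not depend on the following type, and its middle is determined by the block. So it is a word $\varphi(\beta)$. The words $\varphi(a),\varphi(b)$ begin with different letters, and $X=\varphi(Y)$. ∎

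## IV. Composite Substitution Rules and Inflation Rules

Factorization is not unique in general. For example,
$$(aa,b)(a,bb)=(a,bb)(aa,b),\qquad (ab,ba)(aa,bb)=(a,bab)(ab,ba).$$
The second relation is a positive version of Thom's example [8]. Both involve proper powers, and Lemma A2 shows that this is unavoidable: two pure groups of rules whose intersection has rank two are nested.

Let $X$ be full. By that lemma its pure ancestors form a chain $F=K_0>K_1>\cdots$. We call $X$ *pure* if this chain is infinite and *radical* otherwise. In each case we define the leading rule and prove:

> (M) For every ancestor $K$, the expansions of $X$ and $X_K$ have a common tail.

### A. Pure classes

Let $\chi\in\mathcal P$, and apply it to any full hull. As in Lemma 3(i), each pure group of rank two containing $\chi(F)$ belongs to a unique divisor $\varphi\mid\chi$ with full quotient. By Lemma 2, these are exactly the factorizations $\chi=\varphi\psi$ within $\mathcal P$. The groups form a single chain, by Lemma A2. Hence $\chi$ has a unique factorization into atoms, and $\mathcal P$ is free.

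If $X$ is pure, its leading rule is the divisor belonging to $K_1$. The expansion then runs down the chain $K_i$, and its terms are atoms. Any ancestor $K$ contains some $K_i$, by Lemma 3. This $K_i$ is pure in $K$, so the expansion of $X_K$ also passes through it. This proves (M).

Conversely, let $\tau$ be a product of atoms which is primitive and generates $aa$ and $bb$. The words $\tau^n(a)$ are right special, so $\tau$ generates a hull. All the groups $\tau^n(F)$ are pure. Hence the expansion is the factorization of $\tau$, repeated periodically.

The code of a pure tiling is computed as in Ref. [1], by rotating factors. Let $L$ be the smallest pure subgroup containing $\sigma(F)$. It is an ancestor by Lemma A1(ii). It is proper, since otherwise no proper pure subgroup could contain any $\sigma^n(F)$. Thus $K_1\ge L$, and the leading rule $\varphi$ divides $\sigma$. Write $\sigma=\varphi\psi$, replace it by $\psi\varphi$, and repeat. The trace and determinant are preserved, so an IR eventually recurs.

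### B. Radical classes

We call $H$ a *child* of $K$, of *index* $p\ge2$, if $K$ has a basis $c,t$ with $H=\langle c^p,t\rangle$. We call $c$ its *axis*. From now on $X$ is radical, and all groups considered are ancestors.

**Lemma 6.** *Whenever $L<K$, a chain of successive children leads from $K$ to $L$. In particular, $L$ is not pure in $K$.*

*Proof.* Let $K_*$ be the last pure ancestor, and first assume $K\le K_*$. By Lemma A1(ii) we can adjoin roots to any $L\le K_*$ until we reach a group pure in $K_*$, which must be $K_*$. So a chain of children leads from $K_*$ to $L$. In particular, every ancestor in $K_*$ has an image of finite index in the abelianization of $K_*$.

Intersect this chain with $K$. By Lemma A3(ii) we obtain a chain of children from $K$ to $L$. Finally $\sigma^n(F)\le K_*$ for some $n$, and $\sigma^n$ carries the general case to this one. ∎

It follows that $\sigma$ is a product of root rules. Conversely, if it is such a product, no proper pure subgroup contains any $\sigma^n(F)$. This proves the criterion in the Theorem.

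The image $\Lambda(K)$ of each ancestor in $\mathbb Z^2$ has finite index, so Lemma A3 always applies. We identify an axis with its vector in $\Lambda(K)$, and say that two children lie *along* the same axis when these vectors are parallel. Each ancestor has one or two axes, by Lemma 6 and Lemma A3(iii).

**Lemma 7.** *If $K\ge\sigma^n(F)$, every child of $K$ contains $\sigma^{n+2}(F)$.*

*Proof.* By Lemma A3(ii) it suffices to treat a child $H$ of $F$. If the assertion fails, then $\sigma^{-m}(H\cap\sigma^m(F))$ is a child of $F$ for $m=0,1,2$. Two of these have the same axis $c$. By Lemma A3(ii), $\sigma^k(c)$ is then conjugate to a power of $c$ for some $k\ge1$. We may take $c$ to be a positive word, by Lemma A1(i). Iterating, we find arbitrarily long pieces of $c^\infty$ in $X$, which is impossible. ∎

Thus $K$ has finitely many children. Let $K[c]$ be the intersection of those along $c$. By Lemma A3(i,ii) it is the smallest such child, and it has no child along $c$. Let $\Delta(K)$ be the intersection of all children of $K$. If $K$ has two axes, call an axis $c$ *productive* when $\Delta(K[c])\ne\Delta(K)$. We define the **selection rule**
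$$
\Phi(K)=\begin{cases}K[c]&\text{if $c$ is the only axis or the only productive axis},\\ \Delta(K)&\text{otherwise.}\end{cases}
$$
The leading rule of $X$ is the divisor belonging to $\Phi(F)$. It is a root rule, by Lemma A3(iii,iv). Two lemmas prepare the proof of (M).

**Lemma 8.** *Let $K'\ne K[c]$ be a child of $K$ along $c$. Then $K'$ and $K$ have the same axes and the same productive axes. Moreover $K'[c]=K[c]$ and $\Delta(K')=\Delta(K)$, and $K'[d]=K'\cap K[d]$ for a second axis $d$.*

*Proof.* The children of $K'$ along $c$ are children of $K$, and $K[c]$ is one of them. By Lemma A3(iii,iv), a child of $K'$ along another axis is the intersection of $K'$ with a child of $K$ along that axis. Conversely, such intersections are children of $K'$. This proves the three equalities and the assertion about axes, and shows that the productivity of $c$ is unchanged.

Next, $K'[d]$ is a child of $K[d]$ along $c$. It strictly contains $\Delta(K)$, so it is not the smallest one. Applying the equalities to it gives $\Delta(K'[d])=\Delta(K[d])$. Hence the productivity of $d$ is unchanged. ∎

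**Lemma 9.** *Suppose both axes $c,d$ of $K$ are productive, and put $M=\Delta(K)$. Then $K[c]$ and $K[d]$ acquire the same new axis $e$. Furthermore,*
$$K[c][d]=K[d][c]=M,\qquad M[e]<\Delta(K[c]).$$

*Proof.* Let $p,q$ be the indices of $K[c]$ and $Q=K[d]$. Put $\mathbf x=pc$ and $\mathbf y=qd$, so that $\Lambda(Q)=\langle c,\mathbf y\rangle$ and $\Lambda(M)=\langle\mathbf x,\mathbf y\rangle$. Since $d$ is productive, we can construct a child $M_d$ of $M$ with $\mathbf y\notin\Lambda(M_d)$, in one of two ways.

- If $Q$ has an axis $e$ other than $c$, Lemma A3(iii) gives $e=\mathbf y+k\mathbf x$, with $k\ne0$. Take $M_d=M\cap Q[e]$. Its lattice is $\langle\mathbf x,re\rangle$ for some $r\ge2$.
- Otherwise take $M_d=Q[c]$, a child of $M$ along $\mathbf x$. If its lattice contained $\mathbf y$, Lemma A3(iv) would give a child of $K$ along $c$ of index greater than $p$.

Symmetrically, $M$ has a child $M_c$ with $\mathbf x\notin\Lambda(M_c)$. It lies along $\mathbf y$, or along $e'=\mathbf x+k'\mathbf y$ with $k'\ne0$ and lattice $\langle\mathbf y,r'e'\rangle$.

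By Lemma A3(iii), when two children have different axes, each axis belongs to the other's lattice. Therefore $M$ has no child along $\mathbf x$, and likewise none along $\mathbf y$. So the first construction applies on both sides, and $Q[c]=K[c][d]=M$. Consequently $\Delta(Q)=M_d$ and $\Delta(K[c])=M_c$.

If $e$ and $e'$ were not parallel, the same fact would give $r'\mid k$ and $r\mid k'$. Then $|1-kk'|\ge3$, although $e,e'$ must form a basis of $\Lambda(M)$. Thus they are parallel. Finally $M[e]\le M_c\cap M_d<M_c$, because $\mathbf y$ belongs to $\Lambda(M_c)$ but not to $\Lambda(M_d)$. ∎

*Proof of (M).* Let $K'$ be a child of $K$ along $c$. We claim that either the $\Phi$-orbits of $K$ and $K'$ meet, or
$$\Phi(K')=K'\cap\Phi(K)\ \text{ is a child of }\Phi(K).\tag{1}$$

If $K'\ne K[c]$, the claim follows from Lemma 8. If $K'=K[c]=\Phi(K)$, the orbits meet. In the remaining cases $K'=K[c]$ and there is a second axis $d$. Put $M=\Delta(K)$.

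If $c$ is not productive, $K'$ has only the axis $d$, and $\Phi(K')=M$. Since $\Phi(K)$ is $M$ or $K[d]$, the claim holds.

If $c$ is productive, so is $d$, because $\Phi(K)\ne K[c]$. Then $\Phi(K)=M$. By Lemma 9, $K'$ has axes $d,e$, with $K'[d]=M$ and $M[e]<\Delta(K')$. Hence $d$ is productive at $K'$. The axis $e$ is not, since Lemma 9 applied to $K'$ would then give $M[e]=\Delta(K')$. Thus $\Phi(K')=M$, and the claim is proved.

If the orbits never met, iteration of (1) would give $K'\cap\Phi^i(K)\ne\Phi^i(K)$ for all $i$. This contradicts Lemma 3(ii). By Lemma 6, every ancestor is joined to $F$ by a chain of children, so (M) follows. ∎

The radical code is also obtained by a finite computation. Lemma 7 confines each step to the finitely many rank-two overgroups of a known $\sigma^n(F)$. By Lemma 3(ii), a relation $\Phi^i(F)=\sigma^m(\Phi^j(F))$ with $j<i$ eventually appears, and the steps from $j$ to $i$ form a period.

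### C. Proof of the Theorem

A Sturmian IR is a product of $N_a$ and $N_b$, and is a period of the expansion. For other hulls the expansion is eventually periodic, because there are finitely many full quotients and each determines its leading rule.

An expansion determines its hull. Indeed, the hull is minimal and contains the words $\varphi_1\cdots\varphi_n(a)$ and $\varphi_1\cdots\varphi_n(b)$, whose total length tends to infinity.

Thus the product over a period maps the corresponding quotient to itself. In the non-Sturmian case both of its iterated images grow, by Lemma 3(ii). So the product is primitive and generates that full quotient. Together with Secs. IV A and IV B, this proves part 2.

An MLD relation gives an orientation-preserving homeomorphism. Suppose next that such a homeomorphism exists, and replace non-Sturmian hulls by their full quotients. By Proposition 5 each hull is then a quotient of the other, up to $E$.

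A Sturmian hull has no full quotient, by Lemma 2(i). So both hulls are Sturmian or both are full. In the first case the connecting rule is a product of $N_a$ and $N_b$, hence an initial segment of the expansion. In the second case (M) applies. In both cases the codes agree.

Finally, equal codes give a common quotient, up to $E$. In the non-Sturmian case, Lemma 4 shows that the tilings are MLD up to scale. In the Sturmian case, all IRs of the common quotient are powers of one word in $N_a,N_b$, so the lengths again agree up to scale. This proves part 1. Part 3 follows from Proposition 5, Lemma 4 and Sec. II B. ∎

## V. Examples

### A. The cube of the Fibonacci matrix

Consider all substitutions $(u,v)$ in which $u$ has three $a$'s and two $b$'s, and $v$ has two $a$'s and one $b$. After moving common initial letters, fourteen remain:

- $v=baa$, with $u=aaabb,\ aabab,\ aabba,\ abaab,\ ababa$ or $abbaa$;
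- $v=aab$ or $aba$, with $u=baaab,\ baaba,\ babaa$ or $bbaaa$.

The substitution $(baaba,aba)$ is Sturmian. Two others avoid $bb$, and satisfy
$$(ababa,baa)N_a=N_a(abb,baabb),\qquad (babaa,aba)N_a=N_a(bba,abbba).$$
After exchanging letters, they are MLD to $(abbaa,baa)$ and $(baaab,aab)$, respectively. The remaining eleven generate full hulls, and they are pure because the matrix is unimodular.

If $\psi$ is a nonidentity full unimodular rule, $\psi(ab)$ contains each letter at least twice, and the two counts are coprime. So it has at least five letters, and a product of two such rules has total length at least eleven. Our substitutions have total length eight. Each of the eleven is therefore $\varphi$ or $\varphi E$ for an atom $\varphi$.

The code is $\varphi,\varphi,\dots$ in the first case and $\varphi,\bar\varphi,\dots$ in the second. These eleven codes are distinct, so there are exactly twelve classes. This agrees with the corresponding entries of Table 1 in Ref. [7].

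### B. A series of radical classes

Let $k\ge1$ and $p\ge2$ be coprime. The substitution $(b^pa^k,a)$ is $\varphi E$, where $\varphi=(a,b^pa^k)$ is a root rule. The sequence $\varphi,\bar\varphi,\dots$ gives a chain of children
$$L_0=F,\qquad L_1=\langle a,b^p\rangle,\qquad L_2=\langle a^p,b^pa^k\rangle,\ \dots$$

Suppose a child $H$ of some $L_i$ does not contain $L_{i+1}$. By intersecting $H$ with later terms and shifting the index, we may assume that $i=0$ and $L_2\le H\cap L_1<L_1$. Then $H$ lies along $a$. Lemma A3(iii) gives $\Lambda(H\cap L_1)=\langle ra,pb\rangle$ with $r\ge2$. This lattice contains $\Lambda(L_2)$, so $r$ divides both $p$ and $k$, a contradiction.

Hence the code is $\varphi,\bar\varphi,\dots$, and different pairs $(k,p)$ give different classes. The period-doubling tiling belongs to the class with $k=1$, $p=2$, since $(ba,aa)N_a=N_a(b,aab)$.

## VI. The Number of MLD Classes

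**Corollary.** *Let $h(R)$ be the number of MLD classes containing a binary self-similar tiling with inflation factor at most $R$. Then $\log h(R)\sim R\log R$.*

*Proof.* The substitution matrix has diagonal entries less than $R$, and positive off-diagonal entries with product at most $R^2$. There are polynomially many such matrices. One off-diagonal entry is at most $R$, so one of the two words has at most $4^R$ arrangements. The other has at most $(e(R+1))^R$. This gives the upper bound.

For the lower bound, fix $0<\varepsilon<1$ and put $s=\lfloor(1-\varepsilon)R\rfloor$ and $q=\lfloor\varepsilon R(R-1)\rfloor$. Consider $\sigma=(ab,bbb\,w)$, where $w$ has $q$ letters $a$ and $s-3$ isolated letters $b$, begins with $a$, and ends with $aa$. Its inflation factor satisfies $(\lambda-1)(\lambda-s)=q$, so $\lambda\le R$. The number of choices is
$$\binom{q-2}{s-3}\ge\exp\bigl((1-\varepsilon-o(1))R\log R\bigr).$$

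Each word tested in Lemma A1(i), read cyclically, has a unique longest run of $b$'s. Hence $\sigma$ is pure. It is also primitive and generates $aa$ and $bb$, so it is a period of its own code.

Let $n=O(R^2)$ be the total length of $\sigma$. It has at most $n$ atoms. Given the code, it is specified by its starting place, its number of atoms and a possible exchange of letters. So one code accounts for at most $2n^2$ of these rules. Letting $\varepsilon\to0$ completes the proof. ∎

A Sturmian hull is determined by its substitution matrix, so only polynomially many of these classes occur in Ref. [1].

## VII. Summary and Discussions

Every binary self-similar tiling has a canonical cycle of two-letter rules, and this cycle determines both its MLD class and its oriented tiling space. The pure classes, which include all non-Sturmian unimodular ones, are in bijection with explicitly characterized cyclic words in the generators of a free monoid.

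Two limitations remain. The radical codes are singled out by a selection rule, and we have not described them as words in a free alphabet. Also, the proofs use two letters in an essential way. For three or more letters, the product of two of the graphs used below can have many branching vertices, and intersections need not preserve rank.

## Appendix: Mathematical Glossary

### 1. Tracks

We use Stallings graphs [15]. In these graphs, no two edges with the same label share an initial vertex or a terminal vertex. A *track* is such a graph which is strongly connected, and in which the base vertex $o$ has two outgoing edges and every other vertex has one. Its two first-return loops form a rule $\varphi_0$, and its group is $\varphi_0(F)$.

Let $\varphi=(u,v)$ be a rule. If $v=v'u$ then $\varphi=(u,v')N_a$, and if $u=u'v$ then $\varphi=(u',v)N_b$. After finitely many such steps neither word is a suffix of the other. Gluing the two loops along their longest common suffix then gives a track. Thus $\varphi=\varphi_0s$, where $s$ is a product of $N_a$ and $N_b$, and $\varphi_0$ depends only on $\varphi(F)$.

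Let $K$ have rank two and contain the group of a rule $\psi$. The track of $\psi$ maps onto the Stallings graph of $K$, since its image carries a nonabelian group. The latter graph has one more edge than vertices, so it is a track, and its rule divides $\psi$. There are therefore finitely many such $K$; compare Ref. [8].

In the product of two such tracks, only $(o,o)$ has two outgoing edges. So the intersection of the two groups has rank two, and its track is a subgraph of the product. This is the successor construction of Ref. [10].

### 2. Quoted results

- **(Q1)** [16] Suppose a word in two free generators is neither a basis element nor a proper power. If its value at two elements of a free group is a proper power, those elements commute.
- **(Q2)** [17] Basis elements of $F$ with the same image in $\mathbb Z^2$ are conjugate. If $c,t$ and $c,t'$ are bases, then $t'=c^it^{\pm1}c^j$.
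- **(Q3)** [17] If $d,t$ is a basis, every basis element is, up to inversion and conjugacy, either $d$ or a product $\prod_i td^{e_i}$ in which the $e_i$ differ by at most one.
- **(Q4)** [18] In a Stallings graph of rank $r$, a cyclically reduced word that is not a proper power labels closed paths at no more than $r$ vertices.
- **(Q5)** [19] Suppose the positive words $u,v$ do not commute, and none of $u^kv$, $uv^k$ ($k\ge0$) is a proper power. Then $(u,v)$ sends positive words that are not proper powers to words that are not proper powers.

### 3. Pure subgroups

**Lemma A1.**

*(i) Let $K$ have a track with rule $(u,v)$. If $g\notin K$ has a nonzero power in $K$, then $g$ or $g^{-1}$ is conjugate to a positive word. The group $K$ is pure exactly when none of $u^kv$, $uv^k$ ($k\ge0$) is a proper power.*

*(ii) If $H\le K$ both have rank two and $H$ is not pure in $K$, then $H$ is a child of a subgroup of $K$. In particular, a rule with unimodular matrix is pure.*

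*Proof.* (i) The cyclic reduction $g_0$ of $g$ has a power that labels a closed path, while $g_0$ itself does not close there. If $g_0$ contains letters of both signs, it contains cyclically a turn $\alpha^{-1}\beta$ with $\alpha\ne\beta$. Such a turn is possible only at $o$. The path is then at $o$ at the same place in every copy of $g_0$, so $g_0$ closes, a contradiction.

Thus an impure track has a closed path $c^p$, with $c$ positive and $p\ge2$ minimal at its starting vertex. This is a rotation of a word in $u,v$ which is not a proper power in these two generators, and (Q5) applies. Conversely, the words $u^kv$ and $uv^k$ are basis elements of $K$, so their proper roots lie outside $K$.

(ii) Choose $c\in K\setminus H$ which is not a proper power in $K$ and has a power in $H$. Let $c^p$ be the least positive such power. It is not a proper power in $H$. By (Q1) it is a basis element, so $H=\langle c^p,t\rangle$ is a child of $\langle c,t\rangle$. For the group of a rule, this makes the determinant divisible by $p$. ∎

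**Lemma A2.** *Let $K,L$ be pure subgroups of rank two containing the group of one rule. Then $K\le L$ or $L\le K$.*

*Proof.* The group $H=K\cap L$ is pure. Its track $\Gamma_H$ lies in $\Gamma_K\times\Gamma_L$ and maps onto both factors. Form a bipartite graph $B$ on the vertices of $\Gamma_K$ and $\Gamma_L$, with one edge for each vertex of $\Gamma_H$. It has either a leaf or a cycle.

Suppose first that a vertex $k$ of $\Gamma_K$, say, has a single preimage. Take a directed path from $o$ to $k$ which does not return to $o$. Assume by symmetry that it starts with the $b$-edge; if $k=o$, take either edge at $o$. Different preimages of this edge lead to different preimages of $k$, so the edge has only one preimage.

If $(u,v)$ is the rule of $\Gamma_K$, the first-return loops of $\Gamma_H$ are consequently $u^p$ and $vu^j$. Purity gives $u\in H$, and hence $H=K\le L$.

Suppose instead that $B$ has a cycle, and let $D$ be a shortest one. We claim that one letter can be read from every edge of $D$, regarded as a vertex of $\Gamma_H$. Two edges meeting at a vertex other than the base vertices $o_K,o_L$ have the same outgoing letter. This proves the claim if $D$ contains at most one base vertex. If it contains both, the edge $(o_K,o_L)$ belongs to $D$ by minimality. That edge admits both letters, and the other edges admit a common one.

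Each letter acts injectively on the vertices of a track where it can be read. So the common letter carries $D$ to another shortest cycle. Repeating this, we obtain a nonempty word that fixes every vertex of some shortest cycle.

Write this word as $c^n$, with $c$ not a proper power. It labels closed paths at four or more vertices of $\Gamma_H$. By purity, so does $c$. This contradicts (Q4). ∎

### 4. Children

Here $\Lambda$ denotes the image in the abelianization of $K$. The intersections in (ii) and (iii) are assumed to have rank two and image of finite index.

**Lemma A3.** *Let $H=\langle c^p,t\rangle$ be a child of $K=\langle c,t\rangle$.*

*(i) An element of $K\setminus H$ with a nonzero power in $H$ is conjugate to a power of $c$. Hence the axis is unique up to conjugacy and inversion, and nested children of $K$ have the same axis. A child of $H$ with axis $c^p$ is a child of $K$.*

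*(ii) If $L\le K$ has rank two, then $L\cap H$ is $L$ or a child of $L$. In the latter case its index divides $p$, and its axis is conjugate in $K$ to a power of $c$.*

*(iii) If $H'$ is a child with a different axis $d$ and index $q$, then $c,d$ is a basis of $\Lambda(K)$, and*
$$\Lambda(H)=\langle pc,d\rangle,\qquad\Lambda(H')=\langle c,qd\rangle,\qquad\Lambda(H\cap H')=\langle pc,qd\rangle.$$
*Three children with different axes cannot be pairwise related in this way.*

*(iv) Let $c,e$ be a basis of $\Lambda(K)$ with $e\in\Lambda(H)$. Let $J$ be a child of $H$ along $e$ with $\Lambda(J)=\langle pc,re\rangle$. For a suitable choice of $t$, it is conjugate in $H$ to $\langle c^p,t^r\rangle$. Hence $J=J'\cap H$ for a child $J'$ of $K$ along $e$, of index $r$.*

*Proof.* We draw all graphs in the basis $c,t$. The graph of $H$ is a $c$-cycle of length $p$ with a single $t$-edge.

(i) Suppose a power of a cyclically reduced word involving $t$ labels a closed path. Every copy of the word crosses the unique $t$-edge at the same place, so the word itself closes. If a child $\langle d^q,t'\rangle$ lies in $H$, apply this to $d$. For the last assertion, if $c^p,t'$ is a basis of $H$, then $c,t'$ generates $K$.

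(ii) After conjugating, assume that the base vertex lies in the core of $L\cap H$. The graph of $L\cap H$ maps onto that of $L$, and bijectively on $t$-edges.

Deleting the $t$-edges leaves $c$-cycles and $c$-segments, where an isolated vertex counts as a segment. The Euler characteristic is the number of segments minus the number of $t$-edges. It is $-1$ in both graphs, so they have equally many segments. Only segments can lie above a segment. Hence exactly one lies above each, mapped bijectively, and only cycles lie above cycles.

If there are no cycles, $L\cap H=L$. Otherwise there is exactly one cycle in each graph, because two would force $\Lambda(L\cap H)$ to have rank one. Their lengths are $m$ and $m'=\operatorname{lcm}(m,p)$. The rest of each graph is an arc, or a loop on a stem, and is mapped bijectively. Up to conjugacy, therefore, $L=\langle c^m,w\rangle$ and $L\cap H=\langle c^{m'},w\rangle$.

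(iii) By (i), $H'$ does not lie in $H$. By (ii) it contains a conjugate of a power of $c$, and by (i) a conjugate of $c$ itself.

Write $H'=\langle d^q,t'\rangle$ and express $c$ as in (Q3). The resulting word labels a closed path in the graph of $H'$, so $q$ divides every $e_i$. These exponents are thus equal. Since $c$ is not a proper power, the product has a single factor. This proves the assertions about the basis and $\Lambda(H')$, and $\Lambda(H)$ follows by symmetry.

The lattice of $H\cap H'$ lies in $\langle pc,qd\rangle$. By (ii) it has index at most $p$ in $\Lambda(H')$, so equality holds. A third axis would have to be $\pm c\pm d$, which is not in $\Lambda(H)$.

(iv) Replace $t$ by $t^{\pm1}c^{pk}$ so that its image is $e$. By (Q2), $J$ is conjugate in $H$ to $\langle t^r,c^{\pm p}t^j\rangle$. Its lattice forces $r\mid j$. Take for $J'$ the corresponding conjugate of $\langle c,t^r\rangle$. ∎
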